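\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\epf}{\hfill q.e.d.\par\medskip}

\begin{document}

\title{The classification of anti-self-dual bihermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact complex surfaces which carry an anti-self-dual bihermitian structure that is not hyperhermitian. They are the surfaces of class VII with an anti-canonical curve whose two connected components have equal volume for some Gauduchon metric. The list consists of all hyperbolic and parabolic Inoue surfaces, blown up arbitrarily along the anti-canonical curve, and of an explicit class of blown-up Hopf surfaces. The method also gives anti-self-dual {\em hermitian} metrics on every blow-up of an Inoue--Hirzebruch or Enoki surface.
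\end{abstract}

\maketitle

\section{Introduction}

An {\em anti-self-dual bihermitian structure} on a compact connected oriented four-manifold $M$ is a conformal class $[g]$ with $W^+=0$, together with two positively oriented orthogonal complex structures $J_1\neq\pm J_2$. If $J_1$ and $J_2$ belong to one hyperhermitian structure, then $M$ is a torus, a K3 surface or a quaternionic Hopf surface \cite{bo88}. We exclude such pairs throughout, and ask which complex surfaces occur as $S=(M,J_1)$.

Pontecorvo \cite{po97} proved that $S$ is of class VII and has a disconnected anti-canonical curve. Its minimal model is therefore a Hopf surface or a parabolic or hyperbolic Inoue surface (see also \cite{dl}). Examples come from conformally flat Hopf surfaces \cite{po97}, from LeBrun's metrics with circle symmetry \cite{lb2}, and from the twistor construction of Kim and Pontecorvo \cite{kp}. The strongest existence theorem is that of Fujiki and Pontecorvo \cite{fp}. It covers hyperbolic Inoue surfaces blown up at nodes of the anti-canonical curve, their sufficiently small anti-canonical deformations, and a real one-parameter family of parabolic Inoue surfaces for each $b_2$. Blow-ups of hyperbolic Inoue surfaces at other points of that curve carry bihermitian metrics by \cite{cg,po12}, but that construction does not give anti-self-duality. See \cite{fp14,po25} for surveys. As noted in \cite[Remark 7.2]{fp}, the necessary condition is not sufficient.

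In this paper we answer the question completely (Theorem \ref{main}). A surface occurs if and only if it is obtained, by any number of blowing-ups along the anti-canonical curve, from one of the following:
\begin{itemize}
\item an arbitrary hyperbolic or parabolic Inoue surface;
\item a diagonal Hopf surface with contraction $(z,w)\mapsto(\alpha z,\beta w)$, $|\beta|<|\alpha|$, provided that some point of the curve $w=0$ is blown up;
\item a diagonal Hopf surface with $|\alpha|=|\beta|$, provided that points are blown up on both of the curves $z=0$, $w=0$ or on neither.
\end{itemize}
Infinitely near points and non-primary Hopf surfaces are allowed. The list has a uniform description: the two components of the anti-canonical curve must have the same volume for some Gauduchon metric. When $m=b_2(S)>0$, the anti-self-dual hermitian structures on such a surface form a smooth manifold of dimension $m$, and all of them are bihermitian (Theorem \ref{moduli}). The parabolic case contradicts a reality condition stated in \cite{fp16,po25}; we explain the discrepancy in Remark 7.1.

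The proof keeps the complex surface fixed and solves an elliptic equation for the metric. It rests on two facts. In the presence of an anti-canonical curve, an anti-self-dual hermitian metric is automatically bihermitian. The second complex structure then forces the linearized equation to be surjective when $m>0$, even if $S$ has holomorphic vector fields. One can therefore blow up at will, by gluing in the manner of Kovalev--Singer \cite{ks} and Rollin--Singer \cite{rs}. The starting metrics are those of \cite{fp} on minimal hyperbolic Inoue surfaces, those given by LeBrun's ansatz, and one further family, obtained by a balancing argument of the kind used by Arezzo and Pacard \cite{ap}.

Sections 2 and 3 contain preliminaries and the list of surfaces. Section 4 relates anti-canonical curves to the second complex structure, and Section 5 proves the vanishing of the obstructions. Metrics are constructed in Section 6 by gluing and in Section 7 by LeBrun's ansatz. The main theorems are stated in Section 8 and proved in Section 9. Section 10 gives applications to anti-self-dual hermitian metrics.

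\section{Preliminaries}

\head{The hermitian equation}

Let $\omega$ be a hermitian form on a complex surface, $\theta$ its Lee form, defined by $d\omega=\theta\wedge\omega$, and $\rho$ its Chern--Ricci form. Our conventions are $(J\xi)(X)=-\xi(JX)$, $d^c=Jd$, $|\omega|^2=2$ and $\Delta=\operatorname{div}\operatorname{grad}$. The bundle $\Lambda^-$ consists of the primitive real $(1,1)$-forms, and $\Lambda^+=\R\omega\oplus\Lambda^a$, where $\Lambda^a$ consists of the real forms of type $(2,0)+(0,2)$. Put
\[ \cR(\omega)=(\rho+dJ\theta)^+ . \]
On replacing $\omega$ by $e^u\omega$, the form $\rho$ decreases and $dJ\theta$ increases by $dd^cu$. Thus $\cR$ is conformally invariant. For a K\"ahler form it equals $\frac14{\rm Scal}\cdot\omega$, and a K\"ahler surface is anti-self-dual exactly when it is scalar-flat.

We use the following theorem of Boyer \cite{bo86}. An anti-self-dual hermitian metric on a compact surface is locally conformally K\"ahler. It is globally so if $b_1$ is even, and the surface is of class VII if $b_1$ is odd.

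\begin{Lemma}
A hermitian form $\omega$ on a compact surface is anti-self-dual if and only if $\cR(\omega)=0$.
\end{Lemma}

\pf Necessity follows from the above. If $\cR(\omega)=0$, then $(d\theta)^{2,0}=i(dJ\theta)^{2,0}=0$. Since also $d\theta\wedge\omega=0$, the exact form $d\theta$ is anti-self-dual, hence zero. The local K\"ahler metrics are then scalar-flat. \epf

\head{Multipliers}

Let $S$ be of class VII, so that $b_1=1$, $b^+=0$ and $c_1^2=-b_2$. Let $\tilde S\to S$ be the infinite cyclic covering and $\gamma$ a generator of its group. A tensor $t$ on $\tilde S$ has {\em multiplier} $\mu$ if $\gamma^*t=\mu t$. An anti-self-dual hermitian structure on $S$ is represented on $\tilde S$ by a scalar-flat K\"ahler metric $g$, which we call its {\em K\"ahler lift}. Its multiplier $\lambda$ is not $1$, because $S$ is not K\"ahler. For any scalar-flat anti-self-dual metric, the Weitzenb\"ock formula on self-dual forms reads
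\begin{equation}\label{wz}
2d^+\delta\phi=\nabla^*\nabla\phi .
\end{equation}

\begin{Lemma}\label{mass}
1) A subharmonic or superharmonic function on $(\tilde S,g)$ which is locally integrable and has multiplier $\lambda^{-1}$ is harmonic.

2) If a non-constant positive harmonic function has a multiplier, then this multiplier is $\lambda^{-1}$.
\end{Lemma}

\pf 1) If $v$ is the function, the current $*dv$ descends to $S$. So $d{*}dv$ is a measure of one sign on $S$ with total mass zero.

2) The multiplier of $v$ is not $1$, by the maximum principle. Choose $k\ne0$ such that $v^k$ has multiplier $\lambda^{-1}$. As $\Delta v^k=k(k-1)v^{k-2}|dv|^2$, part 1) gives $k=1$. \epf

\head{Twistor forms}

A self-dual form $\Phi$ is a {\em twistor form} if $\nabla_X\Phi=2(X^\flat\wedge\xi)^+$ for some $1$-form $\xi$ and all $X$. Put $r=|\Phi|/\sqrt2$. On the set $r\neq0$, the form $\Phi$ is a twistor form if and only if $r^{-3}\Phi$ is parallel for $r^{-2}g$, and so is the K\"ahler form of that metric \cite{po92}. If $g$ is scalar-flat and anti-self-dual, then so is the K\"ahler metric $r^{-2}g$. Hence {\em $r^{-1}$ is harmonic where $r\ne0$}.

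Now let $(g,\omega)$ be scalar-flat K\"ahler. Raising the indices of $\psi^{0,2}$ identifies a section $\psi$ of $\Lambda^a$ with a section $\sigma$ of $K^{-1}$.

\begin{Lemma}\label{tw}
The form $f\omega+\psi$ is a twistor form if and only if $\sigma$ is holomorphic and $2df=J\delta\psi$. If $\sigma$ is holomorphic, then $d^+J\delta\psi=0$.
\end{Lemma}

\pf The two components of the twistor equation are
\[ df=-J\xi,\qquad \nabla_X\psi=X^\flat\wedge\xi-JX^\flat\wedge J\xi . \]
The second has a solution $\xi$ exactly when $\nabla^{0,1}\psi^{0,2}=0$, that is, when $\sigma$ is holomorphic. Its trace then gives $\delta\psi=-2\xi$. This proves the first assertion.

The curvature of $K^{-1}$ is primitive, so a holomorphic $\sigma$ satisfies $\nabla^*\nabla\sigma=0$. By (\ref{wz}), $d^+\delta\psi=0$. Replacing $\sigma$ by $i\sigma$ replaces $\delta\psi$ by $J\delta\psi$. \epf

\section{Hopf and Inoue surfaces}

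\head{Minimal surfaces}

We consider three kinds of pairs $(\bar S,\bar C)$, where $\bar C$ is an anti-canonical curve on $\bar S$ with two connected components. The first two are minimal of class VII with $b_2>0$, and are characterized among such surfaces by their curves \cite{na}.

\smallskip
{\em Case-H}: $\bar S$ is a hyperbolic Inoue surface and $\bar C$ is the sum of its two cycles of rational curves.

{\em Case-P}: $\bar S$ is a parabolic Inoue surface and $\bar C$ is the sum of its cycle of rational curves and its elliptic curve $E$.

{\em Case-D}: $\bar S$ is a {\em diagonal Hopf surface} $X_\Gamma=(\C^2-0)/\Gamma$ with $\Gamma\subset\C^{*2}$. Here $\bar C=E_1+E_2$, where $E_1$ and $E_2$ are the images of $\{w=0\}$ and $\{z=0\}$.

\smallskip
In Case-D we allow torsion. The group $\Gamma$ acts freely, so both projections $\Gamma\to\C^*$ are injective and $\Gamma\cong\Z\times\Z/n$. We fix a generator $(\alpha,\beta)$ modulo torsion and order the coordinates so that $0<|\beta|\leq|\alpha|<1$.

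In Case-P the universal covering of $\bar S$ induces a covering $\C^*\to E=\C^*/\langle\alpha\rangle$ with $0<|\alpha|<1$. The surface is determined by $b_2$ and $\alpha$ \cite[Lemma 3.6]{fp}.

\head{Blowing up along an anti-canonical curve}

If a point of an anti-canonical curve is blown up, then the total transform minus the exceptional curve is again anti-canonical. We call $(S,C)$ a {\em blowing-up of $(\bar S,\bar C)$} if it is obtained by finitely many such steps, possibly none.

\begin{Lemma}\label{list}
Let $C$ be a disconnected anti-canonical curve on a surface $S$ of class VII. Then $(S,C)$ is a blowing-up of a pair in Case-H, -P or -D, and $C$ has two connected components, lying over those of $\bar C$.
\end{Lemma}

\pf The image $\bar C$ of $C$ in the minimal model is anti-canonical, $(S,C)$ is a blowing-up of $(\bar S,\bar C)$, and the connected components correspond \cite[Lemma 2.3]{fp14}. By a theorem of Nakamura, proved in \cite[\S10]{fp}, $\bar S$ is a hyperbolic or parabolic Inoue surface or a Hopf surface. It remains to consider a Hopf surface $(\C^2-0)/\Gamma$, which need not be primary.

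By Kodaira \cite[\S10]{kd}, the centre of $\Gamma$ contains a contraction, which in suitable coordinates is $g(z,w)=(az,bw+cz^k)$ with $|b|\le|a|<1$ and $(b-a^k)c=0$. The curve $\bar C$ is defined by a bivector $f\partial_z\wedge\partial_w$ with $f$ entire and $f\circ g=abf$. If $c\neq0$, then $f$ is a multiple of $z^{k+1}$, and $\bar C$ is connected. So $c=0$. Comparing monomials, $f$ is a quadratic form if $a=b$, is $z(c_1w+c_2z^k)$ if $b=a^k$ with $k>1$, and is $c_1zw$ otherwise. Since $\bar C$ is disconnected, a change of coordinates commuting with $g$ makes $f$ a multiple of $zw$, and each element of $\Gamma$ then preserves each axis. An automorphism commuting with $g$ is linear or has the form $(c_1z,c_2w+c_3z^k)$. Hence $\Gamma$ is diagonal. \epf

In Case-D let $m_i$ be the number of blowing-ups performed over $E_i$.

\medskip
\noindent{\em Definition}. A blowing-up $(S,C)$ of $(\bar S,\bar C)$ is {\em balanced} if we are in Case-H or Case-P, or if we are in Case-D and one of the following holds:

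(D0) \ $|\beta|=|\alpha|$ and $m_1=m_2=0$;

(D1) \ $|\beta|<|\alpha|$ and $m_1>0$;

(D2) \ $|\beta|=|\alpha|$ and $m_1,m_2>0$.

\medskip
A hermitian form $\Omega$ is {\em Gauduchon} if $dd^c\Omega=0$. For a divisor $D$ we write $\vol D=\int_D\Omega$.

\begin{Lemma}\label{bal}
Let $(S,C)$ be as in Lemma \ref{list}. If the two components $C^1,C^2$ of $C$ have the same volume for some Gauduchon form, then $(S,C)$ is balanced.
\end{Lemma}

\pf Only Case-D has to be considered. Let $\pi:S\to X_\Gamma$ be the blowing-down. Then $\pi^*E_i=C^i+B_i$, where $B_i\ge0$ is non-zero exactly when $m_i>0$. The function $\log|w|/\log|\beta|-\log|z|/\log|\alpha|$ descends to an integrable function on $S$. Integrating its $dd^c$ against $\Omega$, we get $\vol\pi^*E_1=-c\log|\beta|$ and $\vol\pi^*E_2=-c\log|\alpha|$ with the same $c>0$. Hence
\[ c\log|\alpha/\beta|=\vol B_1-\vol B_2 , \]
and one of (D0), (D1), (D2) holds. \epf

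\section{Anti-canonical curves and the second complex structure}

Apart from the equality of volumes, the next proposition is due to Pontecorvo \cite{po97}. We include a proof of all of it.

\begin{Proposition}\label{nec}
Let $([g],J_1,J_2)$ be an anti-self-dual bihermitian structure on $M$. Then $S=(M,J_1)$ is of class VII, and the K\"ahler lifts of $J_1$ and $J_2$ have multipliers $\lambda$ and $\lambda^{-1}$. Moreover $S$ has an anti-canonical curve $C^++C^-$, where $C^\pm$ are disjoint, non-empty and of equal volume for the Gauduchon metric in $[g]$.
\end{Proposition}

\pf Let $(g,\omega)$ and $(g_2,\omega_2)$ be the K\"ahler metrics for $J_1$ and $J_2$, defined on $M$ if $b_1$ is even and on $\tilde S$ otherwise. Both are scalar-flat, so $g_2=v^2g$ with $v>0$ harmonic. If $v$ were constant, $J_1$ and $J_2$ would be parallel for the same metric and would generate a hyperhermitian structure. Hence $b_1$ is odd and $S$ is of class VII. By Lemma \ref{mass}, $v$ has multiplier $\lambda^{-1}$, and so does $g_2$.

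Put $r=v^{-1}$. The twistor form $\Phi=r^3\omega_2=f\omega+\psi$ has multiplier $\lambda^2$. By Lemma \ref{tw}, $\psi$ corresponds to a holomorphic section $\sigma$ of $K^{-1}$, which is $\gamma$-invariant. It is not zero, since otherwise $f$, and hence $r$, would be constant. Let $C$ be its divisor on $S$ and $t=|\psi|/\sqrt2$. Then $r^2=f^2+t^2$, and $r,f,t$ have multiplier $\lambda$.

Since $g$ is scalar-flat, $\log t$ is harmonic off $C$, so $\Delta t^{-1}=t^{-1}|d\log t|^2$ there. If $C$ were empty, Lemma \ref{mass} would make $t$ constant, which is impossible as $\lambda\neq1$. Write $C=C^++C^-$, where $f=\pm r$ on $C^\pm$. These two parts are disjoint.

For each real $a$, the form $\Phi-a\omega$ is a twistor form. Thus $v_a=((f-a)^2+t^2)^{-1/2}$ is harmonic off $C$, and so is the $\gamma$-invariant function
\[ h=\int_0^\infty(v_a-v_{-a})\,da=\log\frac{r+f}{r-f}. \]
Near $C^+$ we have $h=2\log(r+f)-\log t^2$, and near $C^-$ we have $h=\log t^2-2\log(r-f)$. The form $\Omega=v\omega$ descends to $S$, and it is Gauduchon because $v$ is harmonic. By the Poincar\'e--Lelong formula,
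\[ dd^ch\wedge\Omega=4\pi([C^-]-[C^+])\wedge\Omega \]
as measures on $S$. Integration gives $\vol C^+=\vol C^-$. In particular both parts are non-empty. \epf

\begin{Proposition}\label{auto}
Let $S$ be of class VII with $H^0(K^{-1})\neq0$. Then every anti-self-dual hermitian structure $([g],J_1)$ on $S$ extends to an anti-self-dual bihermitian structure $([g],J_1,J_2)$.
\end{Proposition}

\pf Let $(g,\omega)$ be the K\"ahler lift. We first show that there is a closed self-dual form $\eta\neq0$ on $\tilde S$ with multiplier $\lambda^{-1}$. Suppose not, and consider the complex
\[ \Omega^0\stackrel{d}{\longrightarrow}\Omega^1\stackrel{d^+}{\longrightarrow}\Omega^+ \]
of forms with multiplier $\lambda$. This is the usual elliptic complex on $S$ twisted by a flat line bundle, so its Euler characteristic is $1-b_1+b^+=0$. Its $H^0$ vanishes since $\lambda\ne1$. Its $H^2$ is dual to the space of forms $\eta$ in question, and so vanishes too. Hence $H^1=0$.

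Take a non-zero holomorphic section of $K_S^{-1}$ and the corresponding form $\psi$. The $1$-form $J\delta\psi$ has multiplier $\lambda$ and is killed by $d^+$, by Lemma \ref{tw}. It therefore equals $2df$ for some $f$ with multiplier $\lambda$, and $\Phi=f\omega+\psi$ is a twistor form. Put $r=|\Phi|/\sqrt2$. The function $r^{-1}$ is harmonic where it is finite and tends to $+\infty$ at the zeros of $\Phi$, so it is superharmonic and locally integrable. It has multiplier $\lambda^{-1}$. By Lemma \ref{mass} it is harmonic, so $\Phi$ has no zeros. But then $r^{-3}\Phi$ is closed and self-dual with multiplier $\lambda^{-1}$, a contradiction.

So $\eta$ exists. By (\ref{wz}), $\nabla^*\nabla\eta=0$. The refined Kato inequality \cite{se} for closed self-dual forms states that $|\nabla\eta|^2\geq\frac32\big|d|\eta|\big|^2$ where $\eta\ne0$. Together these show that $v=|\eta|^{1/2}$ is subharmonic where it is positive, and hence everywhere. Its multiplier is $\lambda^{-1}$, so $v$ is harmonic, and therefore positive.

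The metric $g_2=v^2g$ is scalar-flat and anti-self-dual, and $\eta$ has constant length for it. By (\ref{wz}), $\eta$ is parallel for $g_2$, and so defines a complex structure $J_2$ for which $g_2$ is K\"ahler. As $g_2$ and $\eta$ have the same multiplier, $J_2$ descends to $S$. Since $v$ is not constant, $J_1$ and $J_2$ have different Lee forms. Hence $J_2\neq\pm J_1$, and the two do not belong to one hyperhermitian structure. \epf

\section{Vanishing of the obstructions}

\head{The linearized equation}

Let $\omega$ be a solution of $\cR(\omega)=0$, and $\cD$ the linearization of $\cR$ at $\omega$. By conformal invariance $\cD$ kills the multiples of $\omega$, and we regard it as an operator from $\Lambda^-$ to $\Lambda^+$. We call the structure {\em unobstructed} if $\cD$ is surjective.

To compute $\cD$ we may take $\omega$ to be K\"ahler. Under $\omega+tA$ with $A\in\Lambda^-$, the form $\rho$ is unchanged to first order, and $dA=\dot\theta\wedge\omega$ gives $J\dot\theta=*dA=\delta A$. The self-dual part of $\rho$ changes by $t(\rho\wedge A/\omega^2)\,\omega$. Hence, as in \cite{rs},
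\[ \cD A=d^+\delta A-\tfrac12\langle\rho,A\rangle\omega . \]
On a compact surface the kernel and cokernel of the elliptic operator $d^+\delta$ are the harmonic forms in $\Lambda^-$ and $\Lambda^+$. So on a surface of class VII
\begin{equation}\label{ind}
\operatorname{index}\cD=b^--b^+=b_2 .
\end{equation}
The standard formula for the variation of the scalar curvature of a K\"ahler metric gives
\begin{equation}\label{lich}
\cD(dd^cu)=-(Lu)\,\omega ,
\end{equation}
where $L$ is a positive constant times the Lichnerowicz operator $(\bar\partial\nabla^{1,0})^*\bar\partial\nabla^{1,0}$. It is real and formally self-adjoint, and on flat space it is a multiple of $\Delta^2$.

For a symmetric tensor $k$ write $k\cdot\phi=\phi(k\cdot,\cdot)+\phi(\cdot,k\cdot)$. For any metric $g$ define $T_g:\Lambda^+\to\Lambda^-$ by
\[ T_g\phi=d^-\delta\phi-\tfrac12{\rm Ric}_0\cdot\phi . \]
If $g$ is scalar-flat K\"ahler and $\phi=F\omega+\psi$ with $\psi\in\Lambda^a$, then $T_g\phi=d^-\delta\phi-F\rho$. Thus $T_g$ is the formal adjoint of $\cD$. In particular, on a surface of class VII the cokernel of $\cD$ is the space of {\em $\gamma$-invariant} self-dual forms on $\tilde S$ killed by $T_g$, where $g$ is the K\"ahler lift.

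The operator $T_g$ does not involve $J$, and it has the following well-known covariance.

\begin{Lemma}\label{cov}
$T_{e^{2u}g}(e^u\phi)=e^{-u}T_g\phi$.
\end{Lemma}

\pf Put $X=\nabla u$ and $k=\nabla du-du\otimes du$. The new codifferential of $e^u\phi$ is $e^{-u}(\delta\phi-\iota_X\phi)$. For self-dual $\phi$ we have
\[ d^-(\iota_X\phi)=(\nabla du)_0\cdot\phi-(du\wedge\delta\phi)^-,\qquad (du\wedge\iota_X\phi)^-=(du\otimes du)_0\cdot\phi . \]
So the first term of $T$ becomes $e^{-u}(d^-\delta\phi-k_0\cdot\phi)$. Since ${\rm Ric}_0$ changes by $-2k_0$, the extra term is cancelled by the second term of $T$. \epf

\head{The vanishing theorem}

LeBrun and Singer \cite{ls} reduce the obstructions on a compact scalar-flat K\"ahler surface to the Lichnerowicz equation. On $\tilde S$ this reduction does not apply directly, because the multipliers prevent integration by parts. They become the right ones when we pass to the second K\"ahler lift.

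\begin{Proposition}\label{van}
Let $([g],J_1,J_2)$ be an anti-self-dual bihermitian structure, with K\"ahler lifts $g$ and $g_2=r^{-2}g$. If $\phi$ lies in the cokernel of $\cD$ for $J_1$, then $r^{-1}\phi$ is parallel for $g_2$. If $b_2>0$, then $([g],J_1)$ is unobstructed.
\end{Proposition}

\pf Put $\phi'=r^{-1}\phi$. From now on all operators refer to $(g_2,J_2)$. By Lemma \ref{cov}, $T\phi'=0$. By Proposition \ref{nec}, $\phi'$ has the same multiplier $\lambda^{-1}$ as $\omega_2$. So if $\phi'=F\omega_2+\psi$, the functions $F$ and $|\phi'|^2$ and the $1$-form $\delta\phi'$ descend to $M$.

Pairing $T\phi'$ with $dd^cu$, for $u$ of compact support, and using (\ref{lich}), we get $LF=0$. The $4$-forms $F\,LF\,d{\rm vol}$ and $|\bar\partial\nabla^{1,0}F|^2d{\rm vol}$ are unchanged when the metric is multiplied by a constant, and so is the $3$-form that occurs in the integration by parts. All three therefore descend to $M$. It follows that $\nabla^{1,0}F$ is holomorphic, that is, $J_2\nabla F$ is a Killing field on $\tilde S$.

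Suppose that $F$ is not constant. Then it is a Morse--Bott function on $M$ all of whose indices are even. Consequently its minimum set $N$ is connected and $\pi_1(N)\to\pi_1(M)$ is surjective, so the preimage $\tilde N\subset\tilde S$ is connected. The covariant derivative of a Killing field is parallel along its zero set. Hence $\Delta F$ is a positive constant on $\tilde N$. This is impossible, since $\tilde N$ is $\gamma$-invariant and $\Delta F$ has multiplier $\lambda\neq1$.

Thus $F$ is constant, and $d\delta\phi'-F\rho$ is a closed form on $M$. It is self-dual because $T\phi'=0$, and it vanishes because $b^+=0$. In particular $d^+\delta\phi'=0$. By (\ref{wz}), $|\phi'|^2$ is subharmonic. It descends to $M$, so it is constant, and $\phi'$ is parallel.

It follows that $F\rho=d\delta\phi'=0$ and that $\psi$ is parallel. If $\phi'\neq0$, then either $F\ne0$ or the canonical bundle of $\tilde S$ has a parallel section. In both cases $\rho=0$, so $b_2=-c_1^2=0$. \epf

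Let $\omega_0$ be the Euclidean form of $\C^2$, with coordinates $y$. The form $\varpi=\frac14dd^c\log|y|^2$ extends to a smooth semi-positive form on the blow-up $\hat\C^2$ of the origin. The {\em Burns metric} $\omega_B=\omega_0+\varpi$ on $\hat\C^2$ is scalar-flat K\"ahler and asymptotically Euclidean \cite{lb1}.

\begin{Lemma}\label{burns}
On $(\hat\C^2,\omega_B)$, a solution of $T\phi=0$ with $\phi=O(|y|^{-1})$ is zero.
\end{Lemma}

\pf By elliptic estimates $\nabla^j\phi=O(|y|^{-1-j})$. Write $\phi=F\omega_B+\psi$. As above $LF=0$, and the decay allows integration by parts. So $\nabla^{1,0}F$ is holomorphic. It decays at infinity, hence vanishes by Hartogs' theorem, and $F=0$. Then $d\delta\phi$ is closed, self-dual and decaying, so it vanishes by (\ref{wz}) and the maximum principle. The same argument now gives $\phi=0$. \epf

\section{Blowing up}

\head{The gluing construction}

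The scheme is that of \cite{ks,rs}. We give the details because we need to keep track of the obstruction.

Let $\omega$ be an anti-self-dual hermitian form on a compact surface $S$, and let $\pi:\hat S\to S$ be the blowing-up of a finite set $P=\{p_i\}$. After a conformal change, $\omega$ is K\"ahler near $P$. Choose holomorphic coordinates $x$ on a ball about each $p_i$ with $\omega=\omega_0+O(|x|^2)$. Choose a complement $\cV$ to the image of $\cD$ consisting of smooth forms which vanish on these balls; this is possible if the balls are small. Let $\chi_i\geq0$ be a cut-off function in the $i$-th ball, equal to $1$ near $p_i$, and put
\[ \Pi=\sum_i\chi_i\cdot\tfrac14dd^c\log|x|^2,\qquad\omega_\ve=\pi^*\omega+\ve^2\Pi . \]
Then $\omega_\ve$ is a hermitian form on $\hat S$. Near each exceptional curve it is close to $\ve^2\omega_B$ in the coordinates $y=x/\ve$.

Let $\varrho$ equal $(|x|^2+\ve^2)^{1/2}$ near the exceptional curves and be comparable to $1$ elsewhere. The hermitian metrics $\varrho^{-2}\omega_\ve$ have uniformly bounded geometry. Using their H\"older norms, we define spaces $\mathcal X$ of sections of $\Lambda^-$ and $\mathcal Y$ of sections of $\Lambda^+$ by
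\[ \|A\|_{\mathcal X}=\|\varrho^{-1}A\|_{C^{2,1/2}},\qquad\|e\|_{\mathcal Y}=\|\varrho\,e\|_{C^{0,1/2}} . \]
In terms of $\omega_\ve$ itself, the weights mean $A=O(\varrho^{-1})$ and $e=O(\varrho^{-3})$. We define $\mathcal X$ and $\mathcal Y$ in the same way on $S-P$, with $\varrho=|x|$, and on $\hat\C^2$, with $\varrho=(1+|y|^2)^{1/2}$. The substitution $x=\ve y$ multiplies both norms by the same factor.

We allow $\omega$ and the coordinates to depend smoothly on a parameter $\tau$ near $0\in\R^l$, and then write $\omega_\tau$, $\Pi_\tau$ and $\omega_{\ve,\tau}$. The space $\cV$, the bundles $\Lambda^\pm$ and the norms always refer to $\tau=0$. Let ${\rm pr}$ be the projection to $\Lambda^+$ and
\[ \cN_\tau(A)={\rm pr}\,\cR(\omega_{\ve,\tau}+A) . \]

\begin{Proposition}\label{glue}
There is a constant $C$ with the following property. For all sufficiently small $\ve$ and $\tau$ there are $A\in\mathcal X$ and $\nu\in\cV$, continuous in $\tau$, with
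\[ \cN_\tau(A)=\nu,\qquad\|A\|_{\mathcal X}+|\nu|\leq C\ve^2 . \]
If $\nu=0$, then $\omega_{\ve,\tau}+A$ is a smooth anti-self-dual hermitian form on $\hat S$. If $\cV=0$, it is unobstructed.
\end{Proposition}

\pf {\em Step 1: the error}. We claim that $\cR(\omega_{\ve,\tau})=O(\ve^2)$ in the H\"older norms of $\varrho^{-2}\omega_\ve$. This is clear away from $P$. Near $p_i$ write $\omega=\omega_0+\mu$ and $\Pi=\varpi$. On $|x|\leq\ve$, the form $\omega_\ve$ differs from $\ve^2\omega_B$ by $\pi^*\mu$, which has relative size $O(\ve^2)$. On $|x|\geq\ve$, the operator $\cR$ vanishes at $\omega_0$, at $\omega_0+\mu$ and at $\omega_0+\ve^2\varpi$. Its value at $\omega_0+\mu+\ve^2\varpi$ is thus a mixed second difference. It is bounded by the product of the relative sizes $O(|x|^2)$ and $O(\ve^2/|x|^2)$ of the two perturbations. This proves the claim, and so
\begin{equation}\label{err}
\|\cN_\tau(0)\|_{\mathcal Y}\leq C\ve^2 .
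\end{equation}
By conformal invariance $\cR(\omega_{\ve,\tau}+A)=\cR(\varrho^{-2}\omega_{\ve,\tau}+\varrho^{-2}A)$. Bounded geometry and $\varrho\geq\ve$ then give the operator estimate
\begin{equation}\label{quad}
\|D\cN_\tau(A)-D\cN_0(0)\|\leq C(|\tau|+\ve^{-1}\|A\|_{\mathcal X})
\end{equation}
whenever the right side is small.

{\em Step 2: the model operators}. On $S-P$ the map $(A,\nu)\mapsto\cD A-\nu$ from $\mathcal X\oplus\cV$ to $\mathcal Y$ has a bounded right inverse $G_0$. Indeed, any $e\in\mathcal Y$ is integrable on $S$. Choose $\nu$ so that $e+\nu$ is orthogonal to the cokernel, and apply the Green operator of $\cD$. Its kernel is $O({\rm dist}^{-2})$, so the result is $O(|x|^{-1})$. Schauder estimates on rescaled balls bound it in $\mathcal X$.

On $\hat\C^2$ the operator $\cD$ is asymptotic to the Euclidean operator $d^+\delta$. The latter has no homogeneous solution on $\C^2-0$ whose degree has real part in $(-2,0)$, since such a solution would solve the equation across the origin and be smooth. By the theory of weighted spaces \cite{lm}, $\cD:\mathcal X\to\mathcal Y$ is Fredholm, and its cokernel consists of the solutions of $T\phi=0$ with $\phi=O(|y|^{-1})$. By Lemma \ref{burns} it has a bounded right inverse $G_B$.

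{\em Step 3: a uniform right inverse}. Given $e\in\mathcal Y$ on $\hat S$, write $e=e_0+\sum e_i$ by means of a cut-off function of $|x|/\sqrt\ve$. Here $e_0$ is supported in $|x|\geq\sqrt\ve$, and $e_i$ in the region $|x|\leq2\sqrt\ve$ about $p_i$. Put $(A_0,\nu)=G_0e_0$ and, after rescaling, $A_i=G_Be_i$.

Take cut-off functions $\zeta_0$ and $\zeta_i$ equal to $1$ on these respective regions, and supported in $|x|\geq\ve^{3/4}$ and in $|x|\leq\ve^{1/4}$. Taking them to be functions of $\log|x|/\log\ve$, we can make their derivatives $O(1/|\log\ve|)$ for $\varrho^{-2}\omega_\ve$. On their supports, $\omega_\ve$ differs from $\omega$ and from $\ve^2\omega_B$ respectively by a relative error $O(\sqrt\ve)$. We identify the corresponding bundles $\Lambda^\pm$ by projection. Then $A=\zeta_0A_0+\sum\zeta_iA_i$ satisfies
\[ \|A\|_{\mathcal X}+|\nu|\le C\|e\|_{\mathcal Y},\qquad\|D\cN_0(0)A-\nu-e\|_{\mathcal Y}\leq\frac{C}{|\log\ve|}\|e\|_{\mathcal Y} . \]
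So $(A,\nu)\mapsto D\cN_0(0)A-\nu$ has a right inverse $G$ which is bounded independently of $\ve$.

{\em Step 4: the solution}. Put $(A,\nu)=Ge$. By (\ref{err}) and (\ref{quad}), the map $e\mapsto e-\cN_\tau(A)+\nu$ is a contraction of a ball of radius $C'\ve^2$ in $\mathcal Y$. Its fixed point gives the solution, and it depends continuously on $\tau$.

The projection ${\rm pr}$ is injective on the self-dual forms of $\omega_{\ve,\tau}+A$. So $\nu=0$ implies $\cR(\omega_{\ve,\tau}+A)=0$, and $A$ is smooth by elliptic regularity. If $\cV=0$, then (\ref{quad}) shows that the linearization at the solution is surjective. \epf

\begin{Corollary}\label{stable}
If $S$ has an unobstructed anti-self-dual hermitian structure, then so does every iterated blowing-up of $S$, and every sufficiently small deformation of $S$.
\end{Corollary}

\pf For blowing-ups, apply Proposition \ref{glue} repeatedly. For a deformation $J_t$, apply the implicit function theorem to $\cR=0$ near the $J_t$-invariant part of $\omega$. Surjectivity of the linearization is an open condition. \epf

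\head{Hopf surfaces with $|\alpha|=|\beta|$}

Here the flat metric is obstructed, and we have to balance two points against each other.

\begin{Proposition}\label{two}
If $|\alpha|=|\beta|$, the blowing-up of $X_\Gamma$ at one point of $E_1$ and one point of $E_2$ has an anti-self-dual hermitian structure.
\end{Proposition}

\pf Using the action of $\C^{*2}$ we may assume that the points are the images of $p_1=(1,0)$ and $p_2=(0,1)$. Write $\mathbf z=(z,w)$. The form $\omega_0$ is the K\"ahler lift of an anti-self-dual hermitian structure on $X_\Gamma$. Let $\mathfrak h$ be the space of trace-free hermitian matrices which commute with $\Gamma$. It has dimension $3$ if $\Gamma$ is scalar, and otherwise consists of the multiples of ${\rm diag}(1,-1)$.

We first find the cokernel of $\cD$. A trace-free hermitian matrix $h$ defines a constant anti-self-dual form $\omega_h$, with $\omega_h(X,JX)=\langle hX,X\rangle$. The inversion $\iota(\mathbf z)=\mathbf z/|\mathbf z|^2$ reverses the orientation. So the forms $\iota^*\omega_h$ are exactly the parallel self-dual forms of the flat metric $g_2=|\mathbf z|^{-4}g_0$. The one with $h={\rm diag}(1,-1)$ defines a second complex structure on $X_\Gamma$, with K\"ahler lift $g_2$. By Proposition \ref{van} and Lemma \ref{cov}, the cokernel consists of the forms
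\[ \phi_h=|\mathbf z|^2\iota^*\omega_h,\qquad h\in\mathfrak h . \]
The differential of $\iota$ is $|\mathbf z|^{-2}$ times the reflection in $\mathbf z^\perp$, which gives
\[ F_h:=\tfrac12\langle\phi_h,\omega_0\rangle=-\langle h\mathbf z,\mathbf z\rangle/|\mathbf z|^4 . \]

For $\tau\in\mathfrak h$ the map $e^\tau$ is an automorphism of $X_\Gamma$. Put $\omega_\tau=\kappa\,(e^\tau)^*\omega_0$, where the fixed function $\kappa>0$ makes this form $\Gamma$-invariant and equals $1$ near $p_1$ and $p_2$. Use the coordinates $x=e^\tau(\mathbf z-p_i)$. The cokernel for $\omega_\tau$ consists of the forms $\phi_{\tau,h}=(e^\tau)^*\phi_h$. Apply Proposition \ref{glue} to this family, and define $b_\ve(\tau)\in\mathfrak h^*$ by
\[ b_\ve(\tau)(h)=\ve^{-2}\int\phi_{\tau,h}\wedge\cR(\omega_{\ve,\tau}+A) . \]
The form $\cR(\omega_{\ve,\tau}+A)$ is the lift of $\nu$ under ${\rm pr}$, so it vanishes on the coordinate balls. The pairing of $\cV$ with the forms $\phi_h$ is perfect. Hence, for small $\ve$ and $\tau$, the equation $b_\ve(\tau)=0$ implies $\nu=0$.

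We claim that, as $\ve\to0$, $b_\ve$ converges uniformly to $c\,b_0$, where $c\neq0$ is a constant and
\[ b_0(\tau)(h)=\sum_{i=1,2}\frac{\langle he^\tau p_i,e^\tau p_i\rangle}{|e^\tau p_i|^4} . \]
Take any sequences $\ve_j\to0$ and $\tau_j\to\tau$. Along a subsequence, $\ve_j^{-2}A$ converges in $C^2_{\rm loc}(X_\Gamma-P)$ to a form $A_\infty=O(|x|^{-1})$. Also $\ve_j^{-2}\cR(\omega_{\ve_j,\tau_j}+A)$ converges uniformly to a smooth form $e_\infty$ supported away from $P$. In the limit, $\cD_\tau(\Pi_\tau+A_\infty)=e_\infty$ on $X_\Gamma-P$.

Now regard both sides as distributions on $X_\Gamma$. The term $A_\infty$ contributes nothing at $P$, because of its growth. Near $p_i$ we have $\Pi_\tau=\frac14dd^c\log|x|^2$, and $\Delta^2\log|x|$ is a non-zero multiple of the Dirac mass in $\R^4$. By (\ref{lich}),
\[ \cD_\tau(\Pi_\tau+A_\infty)=e_\infty+c'(\delta_{p_1}+\delta_{p_2})\,\omega_\tau,\qquad c'\neq0 . \]
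The left side pairs to zero with $\phi_{\tau,h}$. Hence $\int\phi_{\tau,h}\wedge e_\infty=-2c'\sum_iF_h(e^\tau p_i)$, which proves the claim.

Finally $b_0(0)(h)=\operatorname{tr}h=0$, and the derivative of $b_0$ at $0$ is the bilinear form
\[ (\tau,h)\longmapsto2\operatorname{tr}(h\tau)-4(h_{11}\tau_{11}+h_{22}\tau_{22}) . \]
It equals $-2\operatorname{tr}(h\tau)$ on diagonal matrices and $2\operatorname{tr}(h\tau)$ on off-diagonal ones, and these two subspaces are orthogonal for it. So it is non-degenerate. By Brouwer degree, $b_\ve$ has a zero near $0$ for every small $\ve$. \epf

\section{Metrics with a circle action}

\head{LeBrun's ansatz}

We recall the construction of \cite{lb1,lb2}. Let $H^3=\{(z,q):z\in\C,\ q>0\}$ be hyperbolic space. Let a set of {\em centres} $p_j\in H^3$ be given, consisting of finitely many orbits of $(z,q)\mapsto(\alpha z,|\alpha|q)$, where $0<|\alpha|<1$. Put
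\[ V=1+\sum_jG_j,\qquad G_j=(e^{2d_j}-1)^{-1}, \]
where $d_j$ is the distance from $p_j$. The series converges to a harmonic function. Over the complement of the centres there is a circle bundle with a connection form $\vartheta$ such that $d\vartheta=*dV$. It is unique up to isomorphism, because the base is simply connected. The metric
\[ g=V(|dz|^2+dq^2)+q^2V^{-1}\vartheta^2 \]
is scalar-flat K\"ahler, with $(1,0)$-forms $dz$ and $Vdq/q+i\vartheta$. It extends smoothly to a simply connected complex surface $Y$, obtained by adding fixed points of the circle action: one over each centre, and a curve $\tilde E\cong\C^*$ over $\{q=0,\ z\neq0\}$. The function $z$ is holomorphic on $Y$, and at a centre it has the form $x_1x_2+{\rm const}$ in suitable coordinates.

An isometry $(z,q)\mapsto(az,|a|q)$ which preserves the set of centres lifts to a holomorphic homothety of $Y$. The lift is unique up to the circle action. A compact quotient of $Y$ by a discrete group of such lifts acting freely is thus an anti-self-dual hermitian surface. What we need is to identify these quotients, for all values of the parameters.

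\begin{Proposition}\label{par}
Every parabolic Inoue surface has an anti-self-dual hermitian structure.
\end{Proposition}

\pf Given $m\geq1$ and any complex $\alpha$ with $0<|\alpha|<1$, take the centres $(0,|\alpha|^{j/m})$, $j\in\Z$. Let $\gamma$ be a lift of $(z,q)\mapsto(\alpha z,|\alpha|q)$. Then $S=Y/\langle\gamma\rangle$ is compact with $\pi_1=\Z$, so it is of class VII. Counting the fixed points of the circle action gives $b_2=\chi(S)=m$.

The fibres $z={\rm const}\neq0$ are copies of $\C$. The fibre $z=0$ is reduced, and is an infinite chain of smooth rational curves, lying over the segments between consecutive centres. These are therefore $(-2)$-curves, and they are the only compact curves in $Y$. Hence $S$ is minimal. It contains a cycle of rational curves and the elliptic curve $\tilde E/\langle\gamma\rangle=\C^*/\langle\alpha\rangle$. So it is the parabolic Inoue surface with invariants $m$ and $\alpha$. \epf

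\noindent{\em Remark 7.1}. It is stated in \cite[\S3]{fp16}, and again in \cite[\S4]{po25}, that an anti-self-dual bihermitian parabolic Inoue surface must have $\alpha$ real. Propositions \ref{par} and \ref{auto} show that this is not so. The second complex structure can also be seen directly. It comes from the same ansatz in the half-space coordinates $(z',q')=(\bar z,q)/(|z|^2+q^2)$, and it is invariant under $\gamma$ for every $\alpha$. Along the cycle, $J_1=-J_2$. For $J_1$ and $-J_2$ the cycle is defined by $z$ and $\bar z'$, on which $\gamma$ acts by $\alpha$ and $\bar\alpha^{-1}$. The argument of \cite{fp16} takes the two normal bundles to be inverse to each other, whereas they are inverse only after a conjugation. Their quotient has holonomy $|\alpha|^2$, which is always real.

\begin{Proposition}\label{one}
If $|\beta|<|\alpha|$, the blowing-up of $X_\Gamma$ at a point of $E_1$ has an anti-self-dual hermitian structure.
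\end{Proposition}

\pf We may take the point to be the image of $(1,0)$. Let $n$ be the order of the torsion subgroup of $\Gamma$, and define $q_0>0$ by
\begin{equation}\label{q0}
\kappa:=\log(1+q_0^2)=\tfrac1n\log|\alpha/\beta|^2 .
\end{equation}
Take the centres $(a,|a|q_0)$ for $(a,b)\in\Gamma$. With $s=q^2$, $s_a=|a|^2q_0^2$ and $D=|z-a|^2$, the corresponding Green function is
\[ G_a=\frac12\left(\frac{s+D+s_a}{\sqrt{(s+D+s_a)^2-4ss_a}}-1\right) . \]
Put $I_a(z,s)=\int_s^\infty G_a\,ds/s$. An elementary integration gives $I_a(z,0)=\log(1+s_a/D)$.

Let $H^\circ$ be the complement in $H^3$ of the segments $\{z=a,\ s\leq s_a\}$, and $Y^\circ$ its preimage in $Y$. Locally on $H^\circ$ we have $I_a=O(|a|^2)$ as $a\to0$ and $I_a=\kappa+O(|a|^{-1})$ as $a\to\infty$, with all derivatives. So we can define
\[ U=\log s-\sum_{|a|<1}I_a-\sum_{|a|\geq1}(I_a-\kappa) . \]
Then $sU_s=V$. The hyperbolic Laplace equation is $(G_a)_{z\bar z}+s(G_a)_{ss}=0$. Integrating it from $s=\infty$ gives $(I_a)_{z\bar z}=(G_a)_s$, and hence $U_{z\bar z}+V_s=0$. With $z=x+iy$ we obtain
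\[ d^cU=2\vartheta+U_xdy-U_ydx,\qquad dd^cU=4(U_{z\bar z}+V_s)\,dx\wedge dy=0 . \]
As $H^\circ$ is contractible, $H_1(Y^\circ)$ is generated by an orbit of the circle, on which $d^cU$ has period $4\pi$. Therefore $U=\log|w|^2$ for a holomorphic function $w$ on $Y^\circ$, of weight one for the circle action.

On each vertical line of $H^\circ$, the function $U$ increases from $-\infty$ to $+\infty$. So $(z,w)$ maps $Y^\circ$ bijectively onto $\C\times\C^*$, and $w$ is locally bounded on $Y$. The complement of $Y^\circ$ consists of $\tilde E$ and of rational curves $\Sigma_a$ over the segments, each of which meets $\tilde E$. Thus $w$ extends holomorphically to $Y$. It vanishes on $\tilde E$, which is fixed by the circle, and hence on each $\Sigma_a$. The resulting map $(z,w):Y\to\C^2-0$ contracts $\Sigma_a$ to $(a,0)$ and is bijective elsewhere.

The function $U$ is invariant under the rotations given by the torsion of $\Gamma$. Under $(z,q)\mapsto(\alpha z,|\alpha|q)$, a shift of the index of summation shows that $U$ increases by $\log|\alpha|^2-n\kappa$. By (\ref{q0}) this equals $\log|\beta|^2$. So for each $(a,b)\in\Gamma$ exactly one lift of $(z,q)\mapsto(az,|a|q)$ acts by $(z,w)\mapsto(az,bw)$. These lifts define a free cocompact action of $\Gamma$ on $Y$. The induced map $Y/\Gamma\to X_\Gamma$ is bimeromorphic and contracts a single irreducible curve, to the image of $(1,0)$. It is therefore the blowing-up of that point. \epf

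\section{Statement of main theorems}

Recall that hyperhermitian pairs $J_1,J_2$ are excluded.

\begin{Theorem}\label{main}
For a compact complex surface $S=(M,J)$ the following conditions are equivalent.

1) There is an anti-self-dual bihermitian structure $([g],J_1,J_2)$ on $M$ with $J_1=J$.

2) $S$ is of class VII, $H^0(K_S^{-1})\neq0$, and $S$ has an anti-self-dual hermitian metric.

3) $S$ is of class VII and has an anti-canonical curve with two connected components, which have equal volume for some Gauduchon metric.

4) $S$ has an anti-canonical curve $C$ such that $(S,C)$ is balanced. That is, $S$ is a blowing-up along the anti-canonical curve of a hyperbolic or parabolic Inoue surface, or of a diagonal Hopf surface subject to {\rm(D0)}, {\rm(D1)} or {\rm(D2)}.
\end{Theorem}

\begin{Theorem}\label{moduli}
Suppose that $S$ satisfies these conditions and that $m=b_2(S)>0$. Then the anti-self-dual hermitian conformal classes on $S$ form a non-empty smooth manifold of real dimension $m$, and every one of them is bihermitian.
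\end{Theorem}

\noindent{\em Remark 8.1}. In Theorem \ref{moduli} we do not divide by the automorphisms of $S$. For a hyperbolic Inoue surface blown up at nodes, the dimension agrees with that of the families in \cite[Theorem 7.5]{fp}. We do not know whether the manifold is connected.

\section{Proof of theorems}

\noindent{\em Proof of Theorem \ref{main}}. Proposition \ref{auto} gives 2) $\Rightarrow$ 1), Proposition \ref{nec} gives 1) $\Rightarrow$ 3), and Lemmas \ref{list} and \ref{bal} give 3) $\Rightarrow$ 4).

Assume 4). We have to find an anti-self-dual hermitian metric on $S$. In case (D0) the form $\omega_0/(|z|^2+|w|^2)$ will do. In the other cases $S$ is an iterated blowing-up of a surface $S_0$ which is known to have such a metric:
\begin{itemize}
\item in Case-H, the minimal model, by \cite[Theorem 7.5]{fp};
\item in Case-P, the minimal model, by Proposition \ref{par};
\item in case (D1), the blowing-up of $X_\Gamma$ at one point of $E_1$, by Proposition \ref{one};
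\item in case (D2), the blowing-up of $X_\Gamma$ at one point of each $E_i$, by Proposition \ref{two}.
\end{itemize}
In each case $S_0$ has an anti-canonical curve and $b_2(S_0)>0$. Its metric is bihermitian by Proposition \ref{auto}, and hence unobstructed by Proposition \ref{van}. Corollary \ref{stable} now gives a metric on $S$. \epf

\noindent{\em Proof of Theorem \ref{moduli}}. Every anti-self-dual hermitian structure on $S$ is bihermitian by Proposition \ref{auto}, and unobstructed by Proposition \ref{van}. By the implicit function theorem the solutions form a manifold, whose dimension is $m$ by (\ref{ind}). \epf

\section{Anti-self-dual hermitian structures on Enoki and half Inoue surfaces}

Corollary \ref{stable} places no condition on the blown-up points, so it also produces metrics on surfaces without an anti-canonical curve. The following theorem extends \cite[Theorem 9.3]{fp}, which treats half Inoue surfaces blown up at nodes.

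\begin{Theorem}\label{herm}
Let $S$ be a surface whose minimal model is a hyperbolic Inoue surface, a half Inoue surface or an Enoki surface (possibly parabolic Inoue). Then $S$ has a smooth family of anti-self-dual hermitian structures of real dimension $b_2(S)$.
\end{Theorem}

\pf By Corollary \ref{stable} and (\ref{ind}), it suffices to find an unobstructed structure on the minimal model. For hyperbolic and parabolic Inoue surfaces this was done in Section 9.

A half Inoue surface has an anti-self-dual hermitian structure by \cite[Theorem 9.3]{fp}. Its unramified double covering is a hyperbolic Inoue surface, on which the lifted structure is unobstructed by Propositions \ref{auto} and \ref{van}. The cokernel of $\cD$ injects into that of the covering, so it is zero.

The Enoki surfaces with $b_2=m$ form holomorphic families $S_{\alpha,t}$, with $0<|\alpha|<1$ and $t\in\C^m$. Here $S_{\alpha,0}$ is a parabolic Inoue surface, and $S_{\alpha,ct}\cong S_{\alpha,t}$ for $c\neq0$ \cite{en}. Each Enoki surface is thus an arbitrarily small deformation of a parabolic Inoue surface, a fact used by Brunella \cite{br} for locally conformally K\"ahler metrics. Corollary \ref{stable} applies. \epf

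In the opposite direction, the implication 2) $\Rightarrow$ 4) of Theorem \ref{main} gives the following.

\begin{Corollary}
An intermediate Kato surface with an anti-canonical curve has no anti-self-dual hermitian metric.
\end{Corollary}

\noindent{\em Remark 10.1}. Such surfaces exist \cite{do}, and like all Kato surfaces they are locally conformally K\"ahler \cite{br11}. Among Kato surfaces, the existence of anti-self-dual {\em hermitian} metrics is left open here only for the intermediate surfaces without an anti-canonical curve. These have no anti-self-dual bihermitian structure, by Theorem \ref{main}.

\end{document}
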